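\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hs}{\hat s}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}

\begin{document}
\title{Optimal Incentives for Myopic Agents Who Are Still Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays a myopic agent to choose the bandit arms she prefers. The agent is still learning his own rewards, and the principal sees neither those rewards nor his estimates. The payment needed to induce an arm is therefore both hidden and moving. For this game, Liu and Ratliff~\cite{LR} proved regret bounds of order $T^{2/3}$ when rewards are linear or when the agent occasionally explores, against lower bounds of order $\sqrt T$.

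We close both gaps. With $K$ arms and an exploring agent, we give a payment scheme with regret $\tO(\sqrt{KT})$. With $d$-dimensional linear rewards we obtain $\tO(d\sqrt T)$, even if the agent explores and the arm sets are chosen adversarially. Both rates are optimal up to logarithms. We also isolate the cost of the agent's learning. A principal who knows her own rewards can achieve regret $\tO(\sqrt{dT}+d^2)$ against a greedy agent, and cannot avoid $\Omega(\sqrt{dT})$ even if she knows the agent's true mean rewards as well.
\end{abstract}

\section{Introduction}
Platforms often act through people whom they can pay but cannot command. A rental site may prefer that a host accept one booking over another, and a retailer may prefer that a customer buy one product over another. The natural instrument is a subsidy just large enough to change the decision. If the user has fixed preferences, this amount can be found once by search. A user who learns from experience is harder to subsidize, because every choice he makes changes the price of the next.

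We study this difficulty in the principal-agent bandit game of Liu and Ratliff~\cite{LR}. In each round the principal attaches payments to arms. The agent picks an arm that maximizes estimated reward plus payment, except that with small probability he may explore arbitrarily. Each party then privately observes a reward. The principal competes with an oracle that knows her mean rewards and the agent's current estimates, and that always buys the most profitable arm at the lowest price.

There is a simple reason to expect regret $T^{2/3}$. The agent's favorite arm sets the price of all the others, and the principal may dislike that arm. If she has it sampled $n$ times, its estimate can still move by $n^{-1/2}$. Adding this margin to every later payment costs $n+T/\sqrt n$ in total, which is at least of order $T^{2/3}$.

Our starting point is an idea of Kannan et al.~\cite{KKM}, who used payments to make myopic agents behave fairly. Their informed principal pays the gap between the agent's top estimate and his estimate for the desired arm. Their uninformed principal offers a subsidy that must be accepted if her picture of the estimates is right. A refusal certifies an error, which she repairs, and each repair is charged to a finite resource, the set of active arms.

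We apply this method to the principal's profit, with a different resource: the \emph{total variance} of the agent's estimate. After $\sqrt T$ samples, an estimate has only $T^{-1/2}$ variance left to spend. It may still travel a distance $T^{-1/4}$, but it can make only about $\sqrt T$ moves of size $T^{-1/2}$. So a margin of $T^{-1/2}$ suffices, provided that the principal corrects her guess after each refusal.

\subsection{Our Results}
\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Previous~\cite{LR} & This paper & Lower bound\\
\hline
$K$ arms, exploratory agent & $\tO(K^{1/3}T^{2/3})$ & $\tO(\sqrt{KT})$ & $\Omega(\sqrt{KT})$\\
Linear, fixed arms, greedy least squares & $\tO(d^{4/3}T^{2/3})$ & $\tO(d\sqrt T+d^{5/2})$ & $\Omega(d\sqrt T)$\\
Linear contextual, exploratory ridge & none & $\tO(d\sqrt T)$ & $\Omega(d\sqrt T)$\\
Linear contextual, greedy, own rewards known & none & $\tO(\sqrt{dT}+d^2)$ & $\Omega(\sqrt{dT})$\\
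\hline
\end{tabular}
\caption{Regret against a learning agent. The last lower bound is new. The others are inherited from ordinary bandits.}\label{tab}
\end{table}

The first two rows of Table~\ref{tab} are the two settings in which \cite{LR} left a polynomial gap in $T$. The additive $d^{5/2}$ comes from the start of unregularized least squares. It is of lower order once $T\ge d^3$, and the previous bound is nontrivial only for $T\ge d^4$. The third row allows linear rewards, exploration and adversarial arm sets at once. Up to logarithms, the principal does as well there as if she pulled the arms herself. The last row shows that the agent's learning does have a price, and determines it up to logarithms for $T\ge d^3$.

Three devices drive the upper bounds. First, the principal pays the guessed gap on \emph{every} arm, so a refusal names the arm she has most underestimated. Second, she writes the agent's estimate as a fixed vector plus a known linear image of a martingale, and corrects her guesses of both with one perceptron step. Third, she occasionally targets the arm she believes the agent likes best, which exposes overpayment.

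\subsection{Related Work}
Paying myopic agents to explore was studied by Frazier et al.~\cite{FKKK} with public rewards, and by Kannan et al.~\cite{KKM} with hidden rewards and a fairness objective. Principals who maximize their own profit were considered by Dogan et al.~\cite{DSA1,DSA2} and Scheid et al.~\cite{Sch1}. For an agent who knows his rewards, \cite{Sch1} obtains $\tO(\sqrt{KT})$ and $\tO(d\sqrt T)$ regret. We borrow from that paper the use of two large payments to compare two arms. For a class of no-regret agents, \cite{Sch2} obtains $\tO(T^{3/4})$.

The closest work is \cite{LR}, whose model and benchmark we adopt. Besides the bounds in Table~\ref{tab}, it gives $\tO(\sqrt{KT})$ regret when the agent either never explores or knows his means. It also uses forced plays of bad arms to stabilize the agent's estimates, as we do.

A second line of work prices against a drifting buyer. Paes Leme et al.~\cite{PSTW} treat a scalar value, including the martingale case. Our audits are a version of their random checking rounds, and our lower bound adapts their block argument. In our problem the drift is caused by the principal's own choices, and she can slow it at a cost. Feng and Rezaeimoghadam~\cite{FR} treat contextual pricing under a total variation budget. Such a budget is too coarse here, since the path length of a least-squares estimate can grow polynomially in $T$. Our potential argument descends from the perceptron analysis~\cite{Nov} and its extension to moving targets~\cite{HW}.

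\section{Preliminaries}
We write $\|x\|_W^2=x^\top Wx$ and assume $T\ge2$.

\subsection{Arms and Rewards}
In round $t\in[T]$, a finite set $\cA_t\subset\R^d$ of at least two arms is revealed. It may depend on the entire past. The principal posts payments $\pi_t:\cA_t\to\R_{\ge0}$ and the agent plays $A_t\in\cA_t$. The agent observes $R_t=\ip{s}{A_t}+\xi_t$. The principal observes $A_t$ and $X_t=\ip{\nu}{A_t}+\zeta_t$, and pays $\pi_t(A_t)$. The vectors $s,\nu$ are unknown, and $|\ip sa|,|\ip\nu a|\le1$ for all arms. Given the history up to and including $A_t$, each noise term is centered and $1$-subgaussian. We write $\E_t$ for expectation given $\cA_t$ and everything before round $t$.

\subsection{The Learning Agent}
The agent estimates $s$ by least squares:
\begin{equation}\label{eq:ls}
V_t=V_1+\sum_{\tau<t}A_\tau A_\tau^\top,\qquad \hs_t=V_t^{-1}\Big(V_1\hs_1+\sum_{\tau<t}R_\tau A_\tau\Big).
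\end{equation}
The principal knows $V_1\succ0$ but not $\hs_1$. A \emph{best response} is any maximizer of $\ip{\hs_t}a+\pi_t(a)$. Given the history and the posted payments, the agent plays a best response with probability at least $1-p_t$, and otherwise any arm. The bounds $p_1\ge p_2\ge\cdots$ are known, and we let $C=\sum_tp_t$. The agent is \emph{greedy} if $p_t=0$. Following \cite{LR}, he is \emph{exploratory} if $p_t=c_0\sqrt{\ln(2t)/t}$ for a constant $c_0$. In that case $\sum_tp_t^2=O(c_0^2\log^2T)$ and $C=O(c_0\sqrt{T\log T})$.

\begin{definition}[Size]
An instance has \emph{size} $G$, a number known to the principal, if every arm has $\|a\|^2_{V_1^{-1}}\le d$ and
\[
G\ge\max\Big\{\|s\|_{V_1}^2,\ \|\nu\|_{V_1}^2,\ \|\hs_1-s\|_{V_1}^2,\ d\ln(1+4T),\ \sum_tp_t^2\Big\}.
\]
It is \emph{bounded} if she also knows that $|\ip{\hs_t}a|\le2$ and $\|a\|_{V_1^{-1}}\le1$ always hold.
\end{definition}

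\begin{remark}[Linear models]\label{rem:lin}
Let the arms, $s$, $\nu$ and $\hs_1$ lie in the unit ball. A \emph{ridge} agent has $V_1=I$, which gives size $G=O(d\log T+c_0^2\log^2T)$. In the linear model of \cite{LR}, the arm set is fixed and spans $\R^d$, and the agent is greedy. For $t\ge2$ he uses the unregularized estimate $(\sum_{\tau<t}A_\tau A_\tau^\top)^\dagger\sum_{\tau<t}R_\tau A_\tau$.
\end{remark}

\begin{remark}[Classic model]\label{rem:mab}
The arms are $e_1,\dots,e_K$ with $K\le T$, and both parties' rewards are i.i.d.\ in $[0,1]$ for each arm. As in \cite{LR}, the agent's estimate for an arm played $N$ times is an unknown initial value in $[0,1]$ plus the sum of its rewards, all divided by $\max\{1,N\}$.
\end{remark}

\subsection{Regret}
The price of arm $a$ in round $t$ is $\pi_t^*(a)=\max_{b\in\cA_t}\ip{\hs_t}{b-a}$. The principal's regret is
\[
\E\sum_{t=1}^T\Big(\max_{a\in\cA_t}\big[\ip\nu a-\pi^*_t(a)\big]-\ip\nu{A_t}+\pi_t(A_t)\Big).
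\]
Round $t$ contributes at most $2+\pi_t(A_t)$. It contributes at least $0$ if $A_t$ is a best response. When $s=\hs_1=0$ and the agent has no noise, all prices vanish and the regret is at least the ordinary bandit regret for $\nu$. This gives the lower bounds $\Omega(\sqrt{KT})$ and, for $T\ge d^2$, $\Omega(d\sqrt T)$ \cite[Chapters 15 and 24]{LS}.

We separate the task of learning $\nu$ from the task of following the agent.

\begin{definition}[Index]
An \emph{index of cost $B$} is a sequence of functions $\bar\nu_t:\cA_t\to[-1,1]$, computed from the principal's past observations, such that $\E\sum_tb_t\le B$ however the arms are played, where
\[
b_t=\max_{a\in\cA_t}\big(\ip\nu a-\bar\nu_t(a)\big)^++\big(\bar\nu_t(A_t)-\ip\nu{A_t}\big)^+ .
\]
\end{definition}

If $\nu$ is known, $B=0$. Standard upper confidence bounds give the following.

\begin{lemma}\label{lem:index}
Every instance of size $G$ has an index of cost $O(G\sqrt T)$. The classic model has an index of cost $O(\sqrt{KT\log T})$.
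\end{lemma}

\section{A Principal Who Knows Both Reward Models Still Loses $\Omega(\sqrt{dT})$}
If $s$ and $\nu$ are known and the agent has nothing to learn, the regret can be made arbitrarily small. Noise in the agent's own observations changes this.

\begin{theorem}\label{thm:lower}
For $T\ge16d$ there is an instance of size $d\ln(1+4T)$, with a greedy agent and $V_1=I$, on which every payment scheme has regret $\Omega(\sqrt{dT})$. This holds even if the principal knows $s$, $\nu$ and $\hs_1$.
\end{theorem}

The instance pairs an arm that the agent likes and the principal dislikes with a scaled-down copy of it. Playing the copy keeps shaking the estimate. The principal can damp the shaking, or observe it, only by letting the disliked arm be played.

\begin{proof}
Let $m=\lfloor\sqrt{T/d}\rfloor\ge4$ and $\gamma=m^{-1/2}\le1/2$. Take $s=\hs_1=(\frac12,\dots,\frac12)$, $\nu=(-1,\dots,-1)$, $\zeta_t=0$ and independent $\xi_t\sim N(0,1/100)$. Epoch $i\in[d]$ has $m^2$ rounds and arm set $\{\gamma e_i,e_i\}$. Every round has nonnegative regret, so we may ignore leftover rounds and show that each epoch costs $\Omega(m)$. In epoch $i$ only coordinate $i$ changes, and we treat $\hs_t$, $V_t$ and $A_t$ as scalars.

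Let $z_t=\hs_t-\frac12$. Then $z_{t+1}=(V_tz_t+A_t\xi_t)/V_{t+1}$ and $A_t^2/V_{t+1}^2\le1/V_t-1/V_{t+1}$. Hence $z_t^2+1/(100V_t)$ is a nonnegative supermartingale starting at $1/100$. By Ville's inequality, the event $\mathcal E$ that $\hs_t\in[\frac14,\frac34]$ throughout the epoch has probability at least $0.84$. On $\mathcal E$ the oracle earns $-\gamma-(1-\gamma)\hs_t$. A play of $e_i$ then has regret at least $(1-\gamma)(1-\hs_t)\ge1/8$, and a play of $\gamma e_i$ has regret $\pi_t(\gamma e_i)-(1-\gamma)\hs_t$.

Split the epoch into $m$ blocks of $m$ rounds. Fix a block, and condition on the principal's random bits and the history before the block. Let $V,z$ be the values at its start, and number its noise terms $\xi_1,\dots,\xi_m$. Suppose that $\gamma e_i$ is played in its first $j-1$ rounds. Then the payment difference $y_j=\pi(\gamma e_i)-\pi(e_i)$ in its $j$th round is a fixed number, and the estimate is
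\[
v_j=\frac12+\frac{Vz+\gamma\sum_{r<j}\xi_r}{V+(j-1)\gamma^2}.
\]
Let $D=\sum_{j=1}^m(y_j-(1-\gamma)v_j)$, and call the block \emph{costly} if $|D|\ge1/280$. On $\mathcal E$ a costly block has regret at least $1/280$. Indeed, either $e_i$ is played in it, or every term of $D$ is nonnegative and at most the regret of its round.

Suppose $e_i$ was played fewer than $m$ times before the block. Then $V\le m+\gamma^2m^2=2m$, so the coefficient of $\xi_r$ in $D$ has magnitude at least $\gamma(m-r)/(6m)$. Since $\sum_r(m-r)^2\ge m^3/5$, the Gaussian variable $D$ has variance at least $1/18000>140^{-2}$. The block is therefore costly with probability at least $1/2$.

Let $N$ count the plays of $e_i$ in the epoch. Let $Q=m$ if $N\ge m$, and otherwise let $Q$ be the number of costly blocks. Then $Q\le m$, and $Q$ is always at least the number of costly blocks. Thus $\E Q\ge\frac m2\Pr[N<m]$ and $\E Q\ge m\Pr[N\ge m]$, which give $\E Q\ge m/3$. On $\mathcal E$ the epoch has regret at least $Q/280$, and $\E[Q\mathbf 1_{\mathcal E}]\ge m/3-0.16m\ge m/6$.
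\end{proof}

\section{Contextual Setting: $\tO(d\sqrt T)$ Regret Against an Exploratory Agent}\label{sec:ctx}
We now give a scheme, \textsc{Track}, for arbitrary arm sets. Given the index, it runs in time polynomial in $d$ and the number of arms.

\begin{theorem}\label{thm:ctx}
On an instance of size $G$ with an index of cost $B$, \textsc{Track} has regret
\[
O\big(B+\sqrt{GT}+G^2+dC\big).
\]
The term $G^2$ is absent on bounded instances.
\end{theorem}

For $B=C=0$ and $G=O(d\log T)$, this matches Theorem~\ref{thm:lower} up to logarithms when $T\ge d^3$. We record two more consequences before describing the scheme.

\begin{corollary}\label{cor:ridge}
Against an exploratory ridge agent, with adversarial arm sets, the principal can achieve regret $\tO(d\sqrt T)$. Against a greedy ridge agent she can achieve $O(d\sqrt T\log T)$.
\end{corollary}
\begin{proof}
If $T<G^2$, paying nothing has regret at most $2T\le2G\sqrt T$. Otherwise Theorem~\ref{thm:ctx} and Lemma~\ref{lem:index} give $O(G\sqrt T+dC)$. Now use Remark~\ref{rem:lin}.
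\end{proof}

\begin{corollary}\label{cor:ols}
In the linear model of \cite{LR}, the principal can achieve regret $O(d\sqrt T\log T+d^{5/2}\sqrt{\log T})$.
\end{corollary}
The proof, in Appendix~\ref{app}, spends $d$ rounds making the agent's design matrix invertible.

If $G>T$, the scheme pays nothing and has regret at most $2T\le2\sqrt{GT}$. So assume $G\le T$ and set
\[
\eps=\sqrt{G/T}\le1,\qquad\beta=4\sqrt G .
\]
Let $z_t=\hs_t-s$ and $S_t=V_tz_t$. By \eqref{eq:ls}, $S_{t+1}=S_t+\xi_tA_t$. Thus
\[
\hs_t=s+V_t^{-1}S_t ,
\]
where $s$ is constant, $S_t$ is a martingale, and the principal knows $V_t$. She keeps a guess $\theta_t$ for $s$, a guess $M_t$ for $S_t$, and a matrix $U_t$ recording the directions she has probed. Her guess for $\hs_t$ and its error are
\[
w_t=\theta_t+V_t^{-1}M_t,\qquad u_t=\hs_t-w_t .
\]
Choices reveal only differences between arms. We therefore let $\cD_t=\{a-b:a,b\in\cA_t\}$ and measure uncertainty by $|x|_t^2=\|x\|^2_{U_t^{-1}}+\|x\|^2_{V_t^{-1}}$. Figure~\ref{fig} gives the scheme.

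\begin{figure}[t]
\hrule\medskip\small
\textsc{Compare}$(a,b,y)$, for $y\in[-8,8]$: offer $13-y$ for $a$, $13$ for $b$, and $0$ for the other arms. Return $\chi=1$ if $A_t=a$, and $\chi=-1$ otherwise.

\smallskip
\textsc{Nudge}$(x)$: set $\theta_{t+1}=\theta_t+\frac14U_t^{-1}x$ and $M_{t+1}=M_t+\frac14x$.

\smallskip
\textsc{Test}$(a,b)$: let $y$ be $\ip{w_t}{a-b}$ clipped to $[-8,8]$. Get $\chi$ from \textsc{Compare}$(a,b,y)$ and call \textsc{Nudge}$(\chi(a-b))$.

\smallskip
\textsc{Offer}: let $g_t$ maximize $\ip{w_t}a$, and let $\kappa_t(a)=\min\{3,\ip{w_t}{g_t-a}\}$. With probability $\eps$ (an \emph{audit}), set $c_t=g_t$. Otherwise let $c_t$ maximize $\bar\nu_t(a)-\kappa_t(a)$. Post $\pi_t(a)=\kappa_t(a)+\eps\mathbf 1[a=c_t]$. The offer is \emph{refused} if $A_t\ne c_t$.

\medskip
\textsc{Track}: start with $\theta_1=M_1=0$ and $U_1=V_1$. Variables not updated keep their values. In round $t$, apply the first case that holds.
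\begin{enumerate}\itemsep0pt
\item \emph{Idle.} If $p_t>1/4$, pay nothing.
\item \emph{Force} (skipped on bounded instances). Let $a$ maximize $\|a\|_{V_t^{-1}}$. If $\beta\|a\|_{V_t^{-1}}>1$, offer $3+2\beta\|a\|_{V_t^{-1}}$ for $a$ alone.
\item \emph{Probe.} If some $x=a-b\in\cD_t$ has $|x|_t^2>\eps$, get $\chi$ from \textsc{Compare}$(a,b,y)$ with $y$ uniform on $[-8,8]$. Set $U_{t+1}=U_t+xx^\top$ and $\theta_{t+1}=\theta_t+U_{t+1}^{-1}x\,(8\chi-\ip{\theta_t}x)$.
\item \emph{Regular.} With probability $q_t=\min\{1,4dp_t\}$, run \textsc{Test}$(a,b)$ for a uniformly random element $a-b$ of a spanner of $\cD_t$. Otherwise run \textsc{Offer}, and if it is refused call \textsc{Nudge}$(A_t-c_t)$.
\end{enumerate}
\hrule
\caption{The payment scheme \textsc{Track}.}\label{fig}
\end{figure}

A \emph{spanner} of $\cD_t$ is a set of at most $d$ linearly independent elements of $\cD_t$ that represents every element with coefficients in $[-2,2]$. One exists and can be found in polynomial time~\cite{AK}. The tests in step~4 counteract the wrong nudges caused by the agent's exploration, and are never run against a greedy agent.

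The analysis rests on four lemmas, all proved in Appendix~\ref{app}. They hold for \emph{any} scheme that follows steps 1--3 and, in each regular round, chooses one \textsc{Test} or one \textsc{Offer}, the latter with or without a nudge upon refusal.

Let $\sigma$ be the first round with $\|z_t\|_{V_t}>\beta$. Set $\sigma=T+1$ if there is none or if the instance is bounded. Rounds $t<\sigma$ are \emph{good}. Whether a round is good is determined before it starts. In every good probe or regular round,
\begin{equation}\label{eq:tame}
|\ip{\hs_t}a|\le2\quad\text{and}\quad\|a\|_{V_t^{-1}}\le1\qquad\text{for all }a\in\cA_t .
\end{equation}
On bounded instances this is assumed. Otherwise it holds because step~2 did not apply. Consequently, a best response to \textsc{Compare}$(a,b,y)$ is $a$ if $\ip{\hs_t}{a-b}>y$, and $b$ if $\ip{\hs_t}{a-b}<y$.

In an offer round, define the \emph{deficit} of arm $c$ by
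\[
\delta_t(c)=\max_af_t(a)-f_t(c),\qquad\text{where } f_t(a)=\ip{\hs_t}a+\kappa_t(a).
\]
A refusal is \emph{true} if $A_t$ is a best response, and \emph{false} otherwise. Let $\cR$ and $\cF$ be the sets of good rounds with true and false refusals, and put
\[
H=\sum_{t\in\cR}\delta_t(c_t).
\]
The first lemma says that a true refusal certifies an error in $w_t$, and that overpayment is governed by the deficit of $g_t$, which is what an audit examines.

\begin{lemma}\label{lem:offer}
In an offer round:
\begin{enumerate}\itemsep0pt
\item[(a)] If $\delta_t(c_t)>\eps$, every best response is a refusal.
\item[(b)] A true refusal satisfies $\ip{u_t}{A_t-c_t}\ge\delta_t(c_t)\ge\eps$.
\item[(c)] An accepted offer that is not an audit has regret at most $b_t+\delta_t(g_t)+\eps$.
\end{enumerate}
\end{lemma}

The second lemma reduces the regret to $H$.

\begin{lemma}\label{lem:regret}
Let $N$ be the number of good test rounds. The regret is
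\[
O\big(B+\sqrt{GT}+G^2+C+\E N+\E H/\eps\big),
\]
without the term $G^2$ on bounded instances.
\end{lemma}

To bound $H$ we use the potential
\[
\Phi_t=\|s-\theta_t\|^2_{U_t}+\|S_t-M_t\|^2_{V_t^{-1}} .
\]
Let $\Delta_t$ be the change in $\Phi$ caused by the principal's update of $(\theta,M,U)$ in round $t$, with $S_t$ and $V_t$ held fixed. Define
\[
\ell_t=\|A_t\|^2_{V_t^{-1}},\qquad h_t=\frac{\ell_t}{1+\ell_t}=\|A_t\|_{V_{t+1}^{-1}}^2,\qquad \rho_t=\ip{A_t}{V_t^{-1}(S_t-M_{t+1})}.
\]

\begin{lemma}\label{lem:nudge}
In a good regular round, \textsc{Nudge}$(x)$ with $x\in\cD_t$ gives $\Delta_t\le-\frac12\ip{u_t}x+\frac\eps{16}$. Conditional on running \textsc{Test}$(a,b)$, the expectation of $\Delta_t$ is at most $-\frac14|\ip{u_t}{a-b}|+\frac\eps{16}$.
\end{lemma}

The last lemma says that the regular rounds have only $O(G)$ potential to remove.

\begin{lemma}\label{lem:budget}
We have $\sum_th_t\le G$ and
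\[
\E\Big[\sum_{t\text{ good}}(1-h_t)\rho_t^2\;-\sum_{t\text{ good, regular}}\Delta_t\Big]\le707\,G .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ctx}]
Fix a good regular round and let $\Omega_t=\max_{x\in\cD_t}|\ip{u_t}x|$. The average of $|\ip{u_t}x|$ over a spanner is at least $\Omega_t/(2d)$. By Lemma~\ref{lem:nudge}, a test therefore changes the potential by at most $-\Omega_t/(8d)+\eps/16$ in expectation. A false refusal changes it by at most $\Omega_t/2+\eps/16$. By Lemma~\ref{lem:offer}(b), a true refusal changes it by at most $-\delta_t(c_t)/2+\eps/16\le-\delta_t(c_t)/4$. Hence
\[
\E_t\Delta_t\le q_t\Big(-\frac{\Omega_t}{8d}+\frac\eps{16}\Big)+(1-q_t)\,p_t\Big(\frac{\Omega_t}2+\frac\eps{16}\Big)-\frac14\E_t\big[\delta_t(c_t)\mathbf 1[t\in\cR]\big].
\]
Whether $q_t=1$ or $q_t=4dp_t$, the total coefficient of $\Omega_t$ is nonpositive. The $\eps$ terms add up to at most $(4d+1)p_t\eps/16$. Summing over rounds and applying Lemma~\ref{lem:budget} gives $\E H=O(G+\eps dC)$. Also $\E N\le4dC$. Since $G/\eps=\sqrt{GT}$, Lemma~\ref{lem:regret} completes the proof.
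\end{proof}

\section{Fixed Arms: $\tO(\sqrt{KT})$ Regret by Rechecking Refusals}
In the classic model the term $dC$ is of order $K\sqrt T$, which exceeds the optimal rate. It arises because a refusal may be false and the arms involved may never return. With a fixed arm set, the principal can simply ask again.

The scheme \textsc{Recheck} is \textsc{Track} with step~4 replaced by the following.
\begin{enumerate}
\item[$4'$.] If round $t-1$ was a refused offer, run \textsc{Test}$(A_{t-1},c_{t-1})$. Otherwise run \textsc{Offer}, with no nudge.
\end{enumerate}

\begin{theorem}\label{thm:fixed}
On an instance of size $G$ with a fixed arm set and an index of cost $B$, \textsc{Recheck} has regret $O(B+\sqrt{GT}+G^2)$. The term $G^2$ is absent on bounded instances.
\end{theorem}

\begin{corollary}\label{cor:mab}
In the classic model with an exploratory agent, the principal can achieve regret $O(\sqrt{KT\log T}+c_0\sqrt T\log T)$.
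\end{corollary}
\begin{proof}
Pay nothing while $p_t>1/4$, which lasts at most $16\sum_tp_t^2$ rounds. Then offer $3$ for an unplayed arm until every arm has been played. All estimates lie in $[0,2]$, so each offer succeeds with probability at least $3/4$. The length $n_0\le T$ of this phase satisfies $\E n_0\le16\sum_tp_t^2+4K/3$, and its regret is at most $5\E n_0\le5\sqrt{T\,\E n_0}$.

From then on the agent follows \eqref{eq:ls}, with $V_1$ the diagonal matrix of play counts and $\hs_1$ his current estimates. This is a bounded instance of size $G=4n_0+K\ln(1+4T)+\sum_tp_t^2$. Apply Theorem~\ref{thm:fixed} and Lemma~\ref{lem:index} conditionally on the first phase, and use $\E\sqrt G\le\sqrt{\E G}$.
\end{proof}

The proof of the theorem must handle one new effect: the agent's estimate moves between a refusal and its recheck. This movement is paid for by the $\rho_t^2$ terms of Lemma~\ref{lem:budget}, which we have not yet used.

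\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The quantities $p_t$, $\|a\|_{V_t^{-1}}$ and $|x|_t$ are nonincreasing in $t$. So once a round is regular, all later rounds are regular, and each refusal before round $T$ is followed by its test. For a refusal in round $t$, write $x_t=A_t-c_t$. Let $J$ be the sum of $|\ip{u_{t+1}}{x_t}|$ over good test rounds $t+1$, and let $P=\sum_{t\text{ good}}(1-h_t)\rho_t^2$. There are $N\le|\cR|+|\cF|$ good tests, and $\E|\cF|\le C$. Only tests have $\Delta_t\neq0$ among regular rounds. Lemmas~\ref{lem:nudge} and~\ref{lem:budget} thus give
\begin{equation}\label{eq:J}
\E[J+P]\le4\,\E\big[\tfrac14J+P\big]\le O(G)+\tfrac\eps4\big(\E|\cR|+C\big).
\end{equation}

Fix $t\in\cR$. The principal makes no update in round $t$, and $V_{t+1}^{-1}-V_t^{-1}=-V_{t+1}^{-1}A_tA_t^\top V_t^{-1}$. Therefore
\[
u_{t+1}-u_t=V_{t+1}^{-1}A_t(\xi_t-\rho_t).
\]
Let $j_t=\ip{u_{t+1}-u_t}{x_t}$. Since $\|x_t\|_{V_{t+1}^{-1}}^2\le\eps$, Cauchy--Schwarz gives $j_t^2\le\eps h_t(\xi_t-\rho_t)^2$. Also $|j_t|\le\eps/4+j_t^2/\eps$, and $h_t\le1/2$ by \eqref{eq:tame}. The event $t\in\cR$ is determined before $\xi_t$ is drawn. Averaging over $\xi_t$, the expectation of $|j_t|$ is at most $\eps/4+h_t+(1-h_t)\rho_t^2$.

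By Lemma~\ref{lem:offer}(b), $\delta_t(c_t)\le|\ip{u_{t+1}}{x_t}|+|j_t|$. At most one round of $\cR$ is not followed by a good test, and its deficit is at most $7$ by \eqref{eq:tame}. Using \eqref{eq:J},
\[
\E H\le7+\E J+\tfrac\eps4\E|\cR|+G+\E P\le O(G)+\tfrac\eps2\E|\cR|+\tfrac\eps4C .
\]
Now $\eps|\cR|\le H$, and $C\le(T\sum_tp_t^2)^{1/2}\le\sqrt{GT}=G/\eps$. Hence $\E H=O(G)$ and $\E N=O(\sqrt{GT})$, and Lemma~\ref{lem:regret} gives the bound.
\end{proof}

\section{Conclusion and Open Questions}
An agent who learns in private and sometimes explores does not change the principal's minimax regret beyond logarithms, in either the classic model or the linear contextual model with ridge estimates. The principal does not need his estimates to settle, because she can follow them through his refusals. Two questions remain.
\begin{enumerate}
\item The principal uses the agent's estimation rule, including $V_1$. What is the optimal regret when she knows only that the rule belongs to a broad class?
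\item With adversarial arm sets and known $\nu$, our bound against an exploratory agent is $\tO(d\sqrt T)$, while the lower bound is $\Omega(\sqrt{dT})$. Is the term $dC$ in Theorem~\ref{thm:ctx} necessary?
\end{enumerate}

\appendix
\section{Missing Proofs}\label{app}
We use three standard facts about least squares.

\paragraph{Elliptical potential.} We have $h_t\le\ln(1+\ell_t)=\ln(\det V_{t+1}/\det V_t)$. The AM--GM inequality and $\|A_t\|^2_{V_1^{-1}}\le d$ give $\ln(\det V_{T+1}/\det V_1)\le d\ln(1+T)\le G$. The same argument applies to $U_t$, since differences have $\|x\|^2_{V_1^{-1}}\le4d$. Writing $h_t'=\|x\|^2_{U_{t+1}^{-1}}$ for a probe along $x$, we obtain
\begin{equation}\label{eq:ell}
\sum_th_t\le G,\qquad\sum_{t\text{ probe}}h'_t\le G .
\end{equation}

\paragraph{Confidence bound.} By \cite[Theorem 1]{APS}, with probability at least $1-\eta$, for all $t$,
\[
\Big\|\sum_{\tau<t}\xi_\tau A_\tau\Big\|^2_{V_t^{-1}}\le\ln\frac{\det V_t}{\det V_1}+2\ln\frac1\eta .
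\]
For $\eta=T^{-2}$ the right side is at most $5G$. Then $\|z_t\|_{V_t}=\|S_t\|_{V_t^{-1}}\le\sqrt G+\sqrt{5G}\le\beta$, so $\Pr[\sigma\le T]\le T^{-2}$.

\paragraph{One-step identity} (cf.\ \cite{AW}). Let $W'=W+xx^\top$, $h=\|x\|^2_{W'^{-1}}$ and $\theta'=\theta+W'^{-1}x(Y-\ip\theta x)$. Expanding squares gives
\[
\|s-\theta'\|^2_{W'}-\|s-\theta\|_W^2=(Y-\ip sx)^2-(1-h)(Y-\ip\theta x)^2 .
\]
If $Y$ has mean $\mu$ and variance $v$, the expectation of this quantity is
\begin{equation}\label{eq:rls}
(\mu-\ip sx)^2+hv-(1-h)(\mu-\ip\theta x)^2 .
\end{equation}
The agent's update has this form, with $\mu=\ip s{A_t}$ and $v\le1$. Summing over rounds and using \eqref{eq:ell},
\begin{equation}\label{eq:agent}
\E\sum_t(1-h_t)\ip{z_t}{A_t}^2\le\|z_1\|_{V_1}^2+G\le2G .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Let $\hat\nu_t=V_t^{-1}\sum_{\tau<t}X_\tau A_\tau$, and let $\bar\nu_t(a)$ be $\ip{\hat\nu_t}a+\beta\|a\|_{V_t^{-1}}$ clipped to $[-1,1]$. By the confidence bound applied to $\zeta$, with probability at least $1-T^{-2}$ we have $\|\hat\nu_t-\nu\|_{V_t}\le\beta$ for all $t$. Then $b_t\le\min\{2,2\beta\sqrt{\ell_t}\}\le2\beta\sqrt{2h_t}$, and \eqref{eq:ell} gives $\sum_tb_t\le2\beta\sqrt{2GT}$. The failure event contributes $O(1)$.

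In the classic model, give an arm observed $n\ge1$ times the index $\min\{1,\text{sample mean}+\sqrt{2\ln T/n}\}$, and an unobserved arm the index $1$. By Hoeffding's inequality, all sample means are within these radii of the truth with probability at least $1-2T^{-2}$. In that case $\sum_tb_t=O(K+\sqrt{KT\log T})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offer}]
We drop the subscript $t$. The agent's objective is $f(a)+\eps\mathbf 1[a=c]$, which gives (a).

For (b), a best response $A\ne c$ maximizes $f$ and has $f(A)-f(c)=\delta(c)\ge\eps$. The cap in $\kappa$ is inactive at $c$. This is clear if $c=g$. Otherwise $\bar\nu(c)-\kappa(c)\ge\bar\nu(g)\ge-1$, so $\kappa(c)\le2$. Therefore
\[
\ip u{A-c}=\ip\hs{A-c}+\ip w{g-A}-\ip w{g-c}\ge\ip\hs{A-c}+\kappa(A)-\kappa(c)=\delta(c).
\]

For (c), since $\kappa(g)=0$, every arm satisfies
\[
\pi^*(a)\ge\ip\hs{g-a}=f(g)-f(a)+\kappa(a)\ge\kappa(a)-\delta(g).
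\]
The oracle thus earns at most $\max_a[\ip\nu a-\kappa(a)]+\delta(g)$. By the choice of $c=A$, this is at most $\ip\nu c-\kappa(c)+b_t+\delta(g)$. The principal earns $\ip\nu c-\kappa(c)-\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nudge}]
Since $u_t=(s-\theta_t)+V_t^{-1}(S_t-M_t)$, expanding the two squares gives $\Delta_t=-\frac12\ip{u_t}x+\frac1{16}|x|_t^2$. In a regular round, $|x|_t^2\le\eps$.

In a test along $x=a-b$, we have $|\ip{\hs_t}x|\le4$ by \eqref{eq:tame}, so clipping does not change the sign of $\ip{\hs_t}x-\ip{w_t}x$. A best response therefore gives $\chi\ip{u_t}x=|\ip{u_t}x|$. Hence the expectation of $\chi\ip{u_t}x$ is at least $(1-2p_t)|\ip{u_t}x|\ge\frac12|\ip{u_t}x|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
The first claim is \eqref{eq:ell}. For the second, all expectations are finite because $\theta_t$ and $M_t$ are bounded for fixed $T$. Let $Z=S_t-M_{t+1}$, which is determined before $\xi_t$ is drawn. By the Sherman--Morrison formula, $\|Z\|^2_{V_{t+1}^{-1}}=\|Z\|_{V_t^{-1}}^2-(1-h_t)\rho_t^2$. Averaging over $\xi_t$, the term $\|Z+\xi_tA_t\|^2_{V_{t+1}^{-1}}$ exceeds this by at most $h_t$. Thus
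\[
\E_t[\Phi_{t+1}-\Phi_t]\le\E_t[\Delta_t-(1-h_t)\rho_t^2+h_t].
\]
Sum over good rounds and use $\Phi_\sigma\ge0$ and $\Phi_1\le2G$:
\begin{equation}\label{eq:tel}
\E\sum_{t\text{ good}}\big[(1-h_t)\rho_t^2-\Delta_t\big]\le3G .
\end{equation}

Idle and forcing rounds have $\Delta_t=0$. Consider a good probe along $x=a-b$. A best-responding agent picks $a$ with probability $(8+\ip{\hs_t}x)/16\in[\frac14,\frac34]$, and $b$ otherwise. So the label $Y=8\chi$ has variance at most $64$, and its mean is within $16p_t$ of $\ip{\hs_t}x$. Moreover, each of $a$ and $b$ is played with probability at least $1/8$. Since $h_t\le1/2$ by \eqref{eq:tame}, it follows that
\begin{equation}\label{eq:cover}
\ip{z_t}x^2\le32\,\E_t\big[(1-h_t)\ip{z_t}{A_t}^2\big],\qquad\|x\|^2_{V_t^{-1}}\le32\,\E_th_t .
\end{equation}
By \eqref{eq:rls}, $\E_t\Delta_t\le2\ip{z_t}x^2+512p_t^2+64h_t'$. By \eqref{eq:ell}, \eqref{eq:agent} and \eqref{eq:cover}, the expected sum of $\Delta_t$ over good probes is at most $128G+512G+64G=704G$. Adding this to \eqref{eq:tel} proves the lemma.
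\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Every payment is at most $\max\{21,3+2\beta\sqrt d\}=O(G)$, and $\Pr[\sigma\le T]\le T^{-2}$. So rounds that are not good contribute $O(G)$. There are at most $16\sum_tp_t^2\le16G$ idle rounds, each with regret at most $2$. Recall that $G\le\sqrt{GT}$. It remains to treat good rounds of the other kinds.

\emph{Forcing rounds.} Let $a$ be the forced arm, $\ell=\|a\|^2_{V_t^{-1}}$ and $h=\ell/(1+\ell)$. All estimates have magnitude at most $1+\beta\sqrt\ell$, so $a$ is the only best response and $\E_th_t\ge\frac34h$. The regret is at most $5+2\beta\sqrt\ell\le7\beta\sqrt\ell$. If $\ell\le1$, then $\beta\sqrt\ell\le\beta^2\ell\le2\beta^2h$. If $\ell>1$, then $\beta\sqrt\ell\le\beta\sqrt d\le\beta^2\le2\beta^2h$. By \eqref{eq:ell} the total is $O(\beta^2G)=O(G^2)$. Bounded instances have no such rounds.

\emph{Probes and tests.} Each has regret at most $23$. In a probe along $x$, since $\eps\le1$, \eqref{eq:cover} gives
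\[
\eps\le\min\{1,\|x\|_{U_t^{-1}}^2\}+\|x\|^2_{V_t^{-1}}\le2h_t'+32\,\E_th_t .
\]
So the expected number of good probes is at most $34G/\eps=34\sqrt{GT}$.

\emph{Offers.} Each has regret at most $6$. In expectation there are at most $\eps T$ audits and at most $C$ false refusals, and $|\cR|\le H/\eps$ by Lemma~\ref{lem:offer}(b). By Lemma~\ref{lem:offer}(c), the remaining offers contribute at most $B+\eps T+\E\sum\delta_t(g_t)$, where the sum is over good offer rounds. Suppose that $\delta_t(g_t)>\eps$ in such a round. By Lemma~\ref{lem:offer}(a), with probability at least $3\eps/4$ the round is an audit with a true refusal, and then it adds $\delta_t(g_t)$ to $H$. Hence $\E\sum\delta_t(g_t)\le\eps T+\frac4{3\eps}\E H$. Finally, $\eps T=\sqrt{GT}$.
\end{proof}

Unregularized least squares can extrapolate wildly from its first few samples, so the order of the first plays matters. The next lemma finds a good order through a nested chain of volume samples, a device that Shah and Urschel~\cite{SU} use for Gaussian elimination.

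\begin{lemma}\label{lem:order}
Any basis of $\R^d$ has an ordering $a_1,\dots,a_d$ with the following property. Let $c_{kj}\in\R^k$ be the coefficients of the orthogonal projection of $a_j$ onto the span of $a_1,\dots,a_k$, and let $F_k=\sum_j\|c_{kj}\|^2$. Then $\sum_{k=1}^dF_k\le d^3$.
\end{lemma}
\begin{proof}
For $I\subseteq[d]$, let $v(I)>0$ be the Gram determinant of the corresponding vectors. The probability measure proportional to $v$ is determinantal, and hence strongly Rayleigh \cite[Proposition 3.5]{BBL}. For a strongly Rayleigh measure, the conditional law given $|I|=k$ is stochastically dominated by the conditional law given $|I|=k+1$, whenever both are defined \cite[Theorem 4.19]{BBL}. By Strassen's theorem there is a random chain $I_1\subset\dots\subset I_d$ with these laws as marginals. It defines a random ordering.

For $i\in I$ and $j\notin I$, let $c$ be the coefficient of $a_i$ in the projection of $a_j$ onto the span of $I$. Projection does not increase volume, so $c^2v(I)\le v(I\setminus\{i\}\cup\{j\})$. When we sum over $|I|=k$, $i$ and $j$, each $k$-set appears on the right $k(d-k)$ times. The vectors in $I_k$ contribute $1$ each to $F_k$. Thus $\E F_k\le k+k(d-k)\le d^2$, and some ordering has the required sum.
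\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ols}]
Let $G=8d\ln(1+4T)$. As in Corollary~\ref{cor:ridge}, we may assume $T\ge G^2$. Choose $d$ arms whose determinant has maximum absolute value, and order them by Lemma~\ref{lem:order}. By Cramer's rule, every arm equals $\sum_j\lambda_ja_j$ with $|\lambda_j|\le1$. In round $k+1$, for $0\le k<d$, offer $3+2\sqrt{8dF_k\ln T}$ for $a_{k+1}$ alone, with $F_0=0$. By Cauchy--Schwarz these payments total $O(d^{5/2}\sqrt{\log T})$. If one is refused, pay nothing thereafter.

Write $\xi_{\le k}=(\xi_1,\dots,\xi_k)$. With probability at least $1-2T^{-2}$, we have $|\ip{c_{kj}}{\xi_{\le k}}|\le\|c_{kj}\|\sqrt{8\ln T}$ for all $j,k$. Assume this event. After $a_1,\dots,a_k$ have been played, the estimate lies in their span and fits their rewards exactly. If $\Pi$ is the projection onto that span, the estimate for $a=\sum_j\lambda_ja_j$ is
\[
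\ip s{\Pi a}+\sum_j\lambda_j\ip{c_{kj}}{\xi_{\le k}},
\]
which has magnitude at most $1+\sqrt{8dF_k\ln T}$. The initial estimates have magnitude at most $1$. By induction, all $d$ offers are accepted.

From then on the agent follows \eqref{eq:ls}, with $V_1=\sum_ja_ja_j^\top$ and $\hs_1$ his current estimate. We have $\|a\|^2_{V_1^{-1}}=\sum_j\lambda_j^2\le d$ and $\|s\|^2_{V_1},\|\nu\|^2_{V_1}\le d$. Also $\|\hs_1-s\|_{V_1}^2=\sum_{j\le d}\xi_j^2\le8d\ln T$, by the case $k=d$ of the event. So the remaining instance has size $G$, and \textsc{Track} has regret $O(G\sqrt T)$ on it. Its payments are always $O(G)$, so the failure event contributes $O(G)$.
\end{proof}

\end{document}
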